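# Optimal envy rates for Food Drop: removing the logarithm at detour factor three

Claude

*Autonomous unpublished manuscript*

## Abstract

Mertzanidis, Psomas and Verma gave a 3-driver-efficient rule for assigning $m$ random food donations to food banks that serve $N$ people. Its envy factor is $1+O(N\log N/m)$ for large $m$, under bias conditions that are much stricter for random donation values than for unit values.

We remove the logarithm. For bounded values and a known, sufficiently long horizon, a new 3-driver-efficient algorithm has envy factor $1+O(N/(N_{\min}m))$, where $N_{\min}$ is the smallest population served by a bank. This order is optimal even offline with unlimited driving. The key is a geometric lemma: in every metric, some $g^2$ banks can serve all but a $2/\sqrt g$ fraction of drivers within detour factor 3.

For an unknown horizon, we determine the optimal rate for every population vector and show that the original rule attains it. Both results hold up to the sharp bias threshold. Beyond that threshold, we determine the optimal limiting envy exactly.

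## 1. Model and results

### The model

We use the model of [MPV]. There are $n\ge2$ food banks in a finite metric space with distance $d$. Each point has a *home bank*, which is a bank nearest to it. Bank $i$ serves $N_i\ge1$ people. Put $N=\sum_iN_i$ and $\pi_i=N_i/N$.

Donations are i.i.d. Each has an origin $x$ and a destination $y$, drawn independently from a distribution $\mathcal D$. It also has an independent value $W\ge0$, with $\mathbb EW=1$ and $\mathbb Ee^{\lambda_0W}<\infty$ for some $\lambda_0>0$.

Let $q_i$ be the probability that a sample from $\mathcal D$ has home bank $i$. We assume that $q$ is *$(\alpha,\beta)$-biased* with respect to $\pi$:
$$\pi_i/\alpha\le q_i\le\beta\pi_i .$$
We take $\alpha,\beta>1$. This loses nothing, because $q=\pi$ if either equals 1. Write
$$\kappa=\beta(\alpha-1).$$

Each donation must be assigned to a bank on arrival. Let $\mathrm{OPT}(x,y)=\min_f\{d(x,f)+d(f,y)\}$. Bank $f$ is *$\tau$-admissible* if $d(x,f)+d(f,y)\le\tau\,\mathrm{OPT}(x,y)$. An algorithm is *$\tau$-efficient* if it uses only $\tau$-admissible banks.

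Let $L_i(t)$ be the value received by bank $i$ from the first $t$ donations. Define
$$X_i=L_i/\pi_i,\qquad \mathrm{Gap}=\max_iX_i-\min_iX_i,\qquad \varepsilon=\mathrm{Gap}/\min_iX_i .$$
The multiplicative envy is $1+\varepsilon$. The total value $T=\sum_i\pi_iX_i$ lies between $\min_i X_i$ and $\max_i X_i$. Hence
$$\varepsilon\ge\frac{\mathrm{Gap}}T,\qquad\text{and}\qquad \varepsilon\le\frac{\mathrm{Gap}}{T-\mathrm{Gap}}\ \text{ if }\mathrm{Gap}<T.\tag{1}$$

**Greedy** is the rule analysed in [MPV, Section 4]. Of the home banks of $x$ and $y$, it picks the one with smaller $X_i$, breaking ties by index. It is 3-efficient: the route through the home bank $f$ of $x$ has length at most $2d(x,f)+d(x,y)\le3\,\mathrm{OPT}(x,y)$, and likewise for $y$.

### Previous results

The best guarantee I know for this model is the main theorem of [MPV]. With high probability in $N$, Greedy has:

- $\varepsilon=O\big(\frac{N\log N}{m-N\log N}\big)$ for unit values, if $2\ln\frac{\alpha\beta-1}{\alpha\beta-\beta}>\ln\frac{\alpha\beta-1}{\alpha-1}$;
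- $\varepsilon=O\big(\frac{N\log N}{m-N\sqrt m}\big)$ for random values, if $\alpha<\sqrt{5/4}$ and $\beta<\sqrt{4/3}$.

The first condition is Wieder's threshold for two-choice allocation [W]. It simplifies to $\kappa<1$. The second condition fails in all four data sets of [MPV], although each has $\kappa<0.6$.

For equal bins and weighted balls, logarithmic load gaps are due to Peres, Talwar and Wieder [PTW]. Los and Sauerwald [LS] proved them under a general prefix-sum condition, which Lemma 4 below verifies when $\kappa<1$. Thus the equal-population case of Theorem 2(a) is essentially known.

A logarithmic max–min load gap is unavoidable when each ball must go to one of two uniformly sampled bins; see [BF]. The recent bounds for graphical allocation, including those with unequal capacities [O], are also at least logarithmic. Balancing only at a known final time was studied in [FHZ], in a different model with the number of bins held fixed.

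### New results

Constants $c,C>0$ and implied constants depend only on $\alpha$, $\beta$, the law of $W$, and the exponent $k$ in Theorem 1. They are not optimized.

**Theorem 1 (known horizon).** Let $\kappa<1$ and $k\ge1$. Let $M\ge N/N_{\min}$ be an integer, and let $w$ be the least number $\ge1$ with $\Pr[W>w]\le M^{-k-3}$. For $m\ge CM^2\ln^4M$, there is a randomized 3-efficient online algorithm, given $m$ and $\mathcal D$, such that
$$\Pr\big[\varepsilon(m)\le CwM/m\big]\ge1-M^{-k}.$$
If $m\ge CM^6$, the algorithm need not know $\mathcal D$.

For bounded values, $w=O(1)$. Taking $M=N$ then replaces $N\log N/m$ by $N/m$, with failure probability $N^{-k}$. Taking $M=\lceil N/N_{\min}\rceil$ gains a further factor $N_{\min}$, with failure probability $M^{-k}$.

For $0<\delta\le1/2$, define the coupon-collector time $\Lambda(\delta)$ by
$$\sum_ie^{-\pi_i\Lambda(\delta)}=\delta,\qquad\text{so that}\qquad \Lambda(\delta)\le\frac N{N_{\min}}\ln\frac n\delta .$$

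**Theorem 2 (Greedy, for every bias).**

(a) If $\kappa<1$, then for all $m\ge0$ and $u>0$,
$$\Pr[\mathrm{Gap}(m)>u]\le C\sum_ie^{-c\pi_iu}.$$
Consequently, for $m\ge C\Lambda(\delta)$, we have $\varepsilon(m)\le C\Lambda(\delta)/m$ with probability at least $1-\delta$.

(b) If $\kappa\ge1$, put
$$R=\frac{\alpha\beta^2(\alpha-1)}{2\alpha\beta-\beta-1},\qquad Q=\frac1{\pi_{\min}}\ln\frac2{\delta\pi_{\min}}.$$
For $m\ge CQ$, we have $1+\varepsilon(m)\le R+C\sqrt{Q/m}$ with probability at least $1-\delta$. Here $R=1$ if $\kappa=1$, and $R>1$ if $\kappa>1$.

Part (a) strengthens both cases of the theorem of [MPV], for the same algorithm and with no additional information.

**Theorem 3 (lower bounds).** Consider unit values.

(a) Every allocation, even offline and with unlimited driving, has $\varepsilon(m)\ge N/(4N_{\min}m)$ for all $m$ in a set of lower density at least $1/4$.

(b) Fix any populations, any $\tau<5$, and $\delta\le\delta_0$, where $\delta_0>0$ is absolute. There are an instance with $q=\pi$ and an integer $t\le\Lambda(\delta)$ with the following property. For every $\tau$-efficient algorithm and every $m\ge1$, at least one $m'\in\{m,m+t\}$ satisfies
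$$\Pr\big[\varepsilon(m')\ge\Lambda(\delta)/(64m')\big]>\delta .$$

(c) For rational $\alpha,\beta$ with $\kappa\ge1$, there is an $(\alpha,\beta)$-biased instance on which every $\tau$-efficient algorithm, for any finite $\tau$, has $\liminf_m(1+\varepsilon(m))\ge R$ almost surely. Moreover, for large $m$, $1+\varepsilon(m)\ge R+c/\sqrt m$ with probability at least $c$.

So the rate in Theorem 1 is optimal for bounded values, and it cannot be achieved without knowing the horizon. When the horizon is unknown, Greedy has the optimal worst-case rate for every population vector.

## 2. Preliminaries

Fix $\theta_0\in(0,1]$ with $V:=\mathbb E[W^2e^{\theta_0W}]<\infty$. We use the Chernoff bound $\Pr[T(m)<m/2]\le e^{-cm}$ and the inequality
$$e^z\le1+z+\tfrac12z^2e^{|z|}.\tag{2}$$

Put
$$s_*=\frac{\alpha-1}{\alpha\beta-1},\qquad a=\beta^2s_*,\qquad b=\frac{1-\beta^2s_*^2}{1-s_*}.$$
Direct calculation gives
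$$1-a=\frac{(\beta-1)(1-\kappa)}{\alpha\beta-1},\qquad b-1=\frac{(\alpha-1)(1-\kappa)}{\alpha(\alpha\beta-1)},\qquad \frac ab=R.$$

**Lemma 4.** Let $S$ be a set of banks and $s=\pi(S)$.

- If $\kappa<1$, then $q(S)^2\le s-\gamma s(1-s)$, where $\gamma=\min\{1-a,b-1\}>0$.
- If $\kappa\ge1$, then $q(S)^2\le as$ and $1-q(S)^2\ge b(1-s)$.

*Proof.* We have $q(S)\le\min\{\beta s,\,1-(1-s)/\alpha\}$. The right side is linear on each of $[0,s_*]$ and $[s_*,1]$, so its square lies below its chord on each interval. These chords are $as$ and $1-b(1-s)$, which gives the first claim. If $\kappa\ge1$, then $a\ge b$, so the function formed by the two chords is their minimum. This gives the second claim. ∎

## 3. Analysis of Greedy

This section uses only the vectors $\pi$ and $q$, so it applies to any positive probability vector $\pi$. We write $\mathbb E_t$ for expectation given the first $t$ donations, and $\Delta$ for the next increment.

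Let $\mathbf 1_i$ indicate that bank $i$ receives the next donation, and let $p_i=\mathbb E_t\mathbf 1_i$. This indicator is independent of the donation's value. A set of the form $\{i:X_i>z\}$ receives the donation exactly when it contains both home banks. Thus
$$p_i\le2\beta\pi_i,\qquad p(S)=q(S)^2\ \text{ for }S=\{i:X_i>z\}.\tag{3}$$

Put $Y_i=X_i-T$. Then $\sum_i\pi_iY_i=0$ and $\Delta Y_i=W(\mathbf 1_i/\pi_i-1)$. Also,
$$|\Delta Y_i|\le\frac W{\pi_i},\qquad \mathbb E_t|\Delta Y_i|\le3\beta,\qquad \mathbb E_t\Big(\frac{\mathbf 1_i}{\pi_i}-1\Big)^2\le\frac{3\beta}{\pi_i}.\tag{4}$$

### Proof of Theorem 2(a)

We first control the average deviation $A=\sum_i\pi_i|Y_i|$. We then control each bank at its own scale $1/\pi_i$.

**Step 1: the average deviation.** We use a population-weighted version of the potential of [PTW]:
$$\Gamma=\sum_i\pi_i\cosh(\lambda Y_i),\qquad \lambda=\theta\pi_{\min},\qquad \theta=\min\{\theta_0,\gamma/(12\beta V)\}.$$
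Put $\phi_i=\sinh(\lambda Y_i)$. By (2) and (4),
$$\mathbb E_t\Delta\Gamma\le\lambda\sum_i(p_i-\pi_i)\phi_i+\tfrac32\beta V\lambda^2\sum_i\cosh(\lambda Y_i)
\le\lambda\sum_i(p_i-\pi_i)\phi_i+\frac{\lambda\gamma}8\Gamma .$$
With $S_z=\{i:\phi_i>z\}$, equation (3) and Lemma 4 give
$$\sum_i(p_i-\pi_i)\phi_i=\int_{\mathbb R}\big(p(S_z)-\pi(S_z)\big)\,dz\le-\frac\gamma2\sum_{i,j}\pi_i\pi_j|\phi_i-\phi_j| .$$

For $y\ne0$ and all real $z$,
$$|\sinh y-\sinh z|\ge\tfrac12|\sinh y|\,(1-z/y).$$
To check this, take $y>0$ by symmetry. The cases $z\ge y$ and $-y\le z\le0$ are immediate. The other two cases follow because $\sinh(z)/z$ increases with $|z|$.

Apply this with $y=\lambda Y_i$ and $z=\lambda Y_j$, and average using $\sum_j\pi_jY_j=0$. We get $\sum_j\pi_j|\phi_i-\phi_j|\ge|\phi_i|/2$. Since $|\sinh|\ge\cosh-1$,
$$\mathbb E_t\Delta\Gamma\le-\frac{\lambda\gamma}4(\Gamma-1)+\frac{\lambda\gamma}8\Gamma=-\frac{\lambda\gamma}8(\Gamma-2).$$
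As $\Gamma(0)=1$, induction gives $\mathbb E\Gamma(t)\le2$. By Jensen's inequality,
$$\mathbb Ee^{\lambda A(t)}\le4\quad\text{for all }t.\tag{5}$$

**Step 2: outliers drift back.** Since $\kappa<1$, we have $\alpha<2$. Choose constants $\rho,\eta\in(0,1)$ with
$$2\beta^2\rho\le1-2\eta,\qquad (2/\alpha)(1-\beta\rho)\ge1+2\eta .$$

If $Y_i>A/\rho$, then $S=\{j:Y_j\ge Y_i\}$ has $\pi(S)\le\rho$. Hence $p_i\le2q_iq(S)\le(1-2\eta)\pi_i$.

If $Y_i<-A/\rho$, then $S=\{j:Y_j\le Y_i\}$ has $\pi(S)\le\rho$. Hence $p_i\ge2q_i(1-q(S))\ge(1+2\eta)\pi_i$.

Thus, for either sign $\chi\in\{-1,1\}$,
$$\chi Y_i>A/\rho\quad\Longrightarrow\quad\mathbb E_t[\chi\Delta Y_i]\le-2\eta.\tag{6}$$

**Step 3: a slowly falling barrier.** Define
$$G(t)=\max_{0\le t'\le t}\{A(t')/\rho-\eta(t-t')\}.$$
Then $G\ge A/\rho$ and $\Delta G\ge-\eta$.

Let $\ell=\lceil1/\lambda\rceil$. For $0\le j\le m/\ell$, let $T_j$ be the total value of the donations with index in $(m-(j+1)\ell,\,m-j\ell]$. By (2), $\mathbb Ee^{\lambda T_j}\le C$. Since $|\Delta A|\le2W$, we have $A\le A(m-j\ell)+2T_j$ throughout this interval.

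If $G(m)>u$, then for some $j$ one of $A(m-j\ell)$ and $T_j$ exceeds $\rho(u+\eta j\ell)/3$. By (5) and Markov's inequality,
$$\Pr[G(m)>u]\le C\sum_{j\ge0}e^{-\lambda\rho(u+\eta j\ell)/3}\le Ce^{-c\pi_{\min}u}.\tag{7}$$

**Step 4: excursions above the barrier.** Fix $i$ and $\chi$. Put $U=(\chi Y_i-G)_+$ and $\xi=\chi\Delta Y_i+\eta$. Then $U(t+1)\le(U(t)+\xi)_+$.

Let $\nu=\theta'\pi_i$, for a sufficiently small constant $\theta'>0$. By (2) and (4),
$$\mathbb E_te^{\nu\xi}\le1+\nu\,\mathbb E_t\xi+C\nu^2/\pi_i\le1+\nu(\mathbb E_t\xi+\eta/2).$$
If $U(t)>0$, this is at most $1-\nu\eta/2$ by (6). If $U(t)=0$, it is at most $1+C\nu$ by (4). Also $e^{\nu(U+\xi)_+}\le e^{\nu(U+\xi)}+\nu|\xi|$. In both cases, therefore,
$$\mathbb E_te^{\nu U(t+1)}\le(1-\nu\eta/2)e^{\nu U(t)}+C\nu .$$
By induction $\mathbb Ee^{\nu U(m)}=O(1)$, so $\Pr[U(m)>u]\le Ce^{-c\pi_iu}$.

Since $\mathrm{Gap}\le2G+2\max_{i,\chi}U$, a union bound with (7) proves the tail estimate.

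Finally, $\sum_ie^{-r\pi_i\Lambda(\delta)}\le\delta^r$ for $r\ge1$. Hence $\mathrm{Gap}(m)\le C\Lambda(\delta)$ with probability at least $1-\delta/2$. Since $\Lambda(\delta)\ge\ln(1/\delta)$, for $m\ge C\Lambda(\delta)$ we also have $T(m)\ge m/2$ with probability at least $1-\delta/2$. Now apply (1). ∎

### Proof of Theorem 2(b)

Let $\lambda=\pi_{\min}\sqrt{Q/m}$, which is at most $\theta_0\pi_{\min}$. Put $\Phi_\pm=\sum_i\pi_ie^{\pm\lambda X_i}$. Integrating (3) and Lemma 4 over level sets gives
$$\sum_ip_ie^{\lambda X_i}\le a\Phi_+,\qquad\sum_ip_ie^{-\lambda X_i}\ge b\Phi_- .$$
By (2) and (3),
$$\mathbb E_t\Delta\Phi_+\le\Big(a\lambda+\frac{\beta V\lambda^2}{\pi_{\min}}\Big)\Phi_+,\qquad
\mathbb E_t\Delta\Phi_-\le\Big(-b\lambda+\frac{\beta V\lambda^2}{\pi_{\min}}\Big)\Phi_- .$$
Iterate, and apply Markov's inequality with failure probability $\delta/2$ to each potential. Using $\Phi_\pm\ge\pi_{\min}e^{\pm\lambda X_i}$, we obtain for all $i$
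$$bm-(\beta V+1)\sqrt{Qm}\le X_i(m)\le am+(\beta V+1)\sqrt{Qm}.$$
The claim follows from $a/b=R$. ∎

## 4. Removing the logarithm

### 4.1 A few banks can serve almost every driver

**Lemma 5.** For every metric, every $\mathcal D$ and every integer $g\ge2$, there is a set $H$ of at most $g^2$ banks such that
$$\Pr_{x,y\sim\mathcal D}[H\text{ contains no 3-admissible bank for }(x,y)]\le2/\sqrt g .$$

The proof adapts the girth argument for 3-spanners [ADDJS].

*Proof.* Sample $x_1,\dots,x_g,y_1,\dots,y_g$ independently from $\mathcal D$. Order the edges $(i,j)$ of $K_{g,g}$ by increasing $\mathrm{OPT}(x_i,y_j)$, breaking ties uniformly at random. Call an edge *light* if it is not the last edge of any 4-cycle.

The light edges contain no 4-cycle. Their degrees $d_i$ on one side therefore satisfy $\sum_i\binom{d_i}2\le\binom g2$. By convexity there are at most $g^{3/2}+g\le2g^{3/2}$ light edges; this is the Kővári–Sós–Turán bound. By symmetry, $(1,1)$ is light with probability at most $2/\sqrt g$.

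Let $H$ consist of the first optimal bank for $(x_i,y_j)$, for each $i,j\ge2$. Suppose $(1,1)$ is not light. Then it is the last edge of a 4-cycle, with opposite edge $(i,j)$ say. The bank $f\in H$ chosen for $(x_i,y_j)$ satisfies
$$\begin{aligned}
d(x_1,f)+d(f,y_1)&\le d(x_1,y_j)+\big[d(y_j,f)+d(f,x_i)\big]+d(x_i,y_1)\\
&\le\mathrm{OPT}(x_1,y_j)+\mathrm{OPT}(x_i,y_j)+\mathrm{OPT}(x_i,y_1)\\
&\le3\,\mathrm{OPT}(x_1,y_1).
\end{aligned}$$
Since $H$ is independent of $(x_1,y_1)$, some realization of $H$ has the required property. ∎

We use these banks in the spirit of the absorption method in combinatorics. They are kept underfilled while all other banks are filled to their final level, and they absorb the donations that the others refuse. Because they are few, their remaining errors can then be corrected in $o(M)$ steps. That is too short a time to unbalance the other banks.

### 4.2 Setup

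If $M$ is below a sufficiently large constant, Theorem 1 follows from Theorem 2(a), since $\Lambda(M^{-k})\le(k+1)M\ln M$. So assume $M$ is large. Call an event *likely* if it fails with probability at most $M^{-k-2}$. We will intersect $O(M)$ likely events.

**Concentration.** Suppose $t$ successive steps produce adapted variables $Z_s$ with $|Z_s|\le W_s\mathbf 1_{E_s}$. Suppose that, given the past, the event $E_s$ is independent of $W_s$ and has probability at most $p$. If $tp\ge\ln^2M$, it is likely that
$$\Big|\sum_s\big(Z_s-\mathbb E[Z_s\mid\text{past}]\big)\Big|=O\big(\sqrt{tp\ln M}\big).\tag{8}$$
Indeed, by (2), each centered term has conditional moment generating function at most $e^{\theta^2pV/2}$ for $|\theta|\le\theta_0$. Apply Markov's inequality with $\theta=\pm\sqrt{\ln M/(tp)}$.

**Slots.** As in [MPV], we subdivide banks. Split bank $i$ into $\lceil M\pi_i\rceil$ *slots* of equal share. Independently assign each origin and destination a uniformly random slot of its home bank, and call these slots $I$ and $J$.

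From now on, $\pi_i,q_i,L_i,X_i$ refer to slots. There are at most $2M$ slots, and
$$\frac1{2M}\le\pi_i\le\frac1M,\qquad \pi_i/\alpha\le q_i\le\beta\pi_i .$$
A bank's normalized load is the average of those of its slots. It therefore suffices to bound the gap between slots.

Fix $\alpha'>\alpha$ and $\beta'>\beta$ with $\beta'(\alpha'-1)<1$. For large $M$, the vector $q$ is $(\alpha',\beta')$-biased with respect to any probability vector whose entries are $(1+O(1/\ln M))\pi_i$.

**Hubs and labels.** Take $H$ from Lemma 5 with $g=\lceil M^{1/10}\rceil$. Label each driver by its first 3-admissible bank in $H$, or by $\bot$ if there is none. Discard from $H$ every bank whose label has probability below $M^{-1/4}$, and change those labels to $\bot$. Then
$$\zeta:=\Pr[\text{label }\bot]\le2M^{-1/20}+4M^{1/5}M^{-1/4}=6M^{-1/20}.$$
Identify each remaining bank of $H$ with one of its slots, called a *hub*. All other slots are *ordinary*. For a hub $h$ and any slot $i$, put
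$$P_{ih}=\Pr[\text{label }h\mid I=i],\qquad\sigma_h=\sum_iq_iP_{ih}\ge M^{-1/4}.$$

**Fallback slots.** Let $\mu_i=\Pr[\text{label }\bot,\ i\in\{I,J\}]$, so that $\sum_i\mu_i\le2\zeta$. The *fallback slot* of a driver labelled $\bot$ is whichever of $I,J$ has smaller $\mu$, with ties broken by index.

If $\mu_i>0$, at most $2\zeta/\mu_i$ slots have $\mu_j\ge\mu_i$. Hence
$$\Pr[\text{label }\bot,\ \text{fallback slot }i]\le\min\Big\{\mu_i,\frac{4\beta^2\zeta}{M^2\mu_i}\Big\}\le\frac{2\beta\sqrt\zeta}M=O(M^{-1-1/40}).\tag{9}$$
If $\mu_i=0$, this probability is zero.

**Reserves.** Set
$$K=\lceil M\ln^3M\rceil,\qquad K'=\lceil M^{4/5}\rceil,\qquad m_1=m-2K-K',\qquad v=\ln^{5/2}M.$$
Give each ordinary slot the reserve $v_i=v$. Give each hub the reserve
$$v_h=\sigma_h(K+K'/2)-v\sum_{i\text{ ordinary}}P_{ih}.\tag{10}$$
Since $\sum_iP_{ih}\le2\alpha M\sigma_h$, all reserves are positive. Their sum $B$ is at most $3K$.

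Put $\omega_i=\pi_iB-v_i$. Then $\sum_i\omega_i=0$ and $|\omega_i|\le3K$.

### 4.3 The algorithm and its analysis

The algorithm has four phases. Every delivery goes to $I$, to $J$, or to the driver's label, so the algorithm is 3-efficient.

**Phase 1 ($m_1$ donations): create the reserves.** Run Greedy on the slots with shares $\pi_i'=\pi_i+\omega_i/m_1$.

Since $m\ge CM^2\ln^4M$, we have $\pi'_i=(1+O(1/\ln M))\pi_i$, so Theorem 2(a) applies. Let $T_1$ be the total value at the end of this phase. It is likely that $|L_i-\pi_i'T_1|=O(\ln M)$ for all $i$. By (8), it is likely that $|T_1-m_1|=O(\sqrt{m_1\ln M})$. On these events,
$$e_i:=L_i-\pi_iT_1-\omega_i=(L_i-\pi_i'T_1)+\omega_i(T_1/m_1-1)=O(\ln^{3/2}M).$$
Note that $\sum_ie_i=0$.

If some $|e_i|$ exceeds $\ln^2M$, the algorithm declares failure and sends every remaining donation to $I$. From now on, condition on an outcome of Phase 1 without failure.

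Fix the final level $F=T_1+K+B$. Some later deliveries will be declared *extra*. Define the *residual* of slot $i$ by
$$r_i=\pi_iF-(\text{value delivered to }i\text{, excluding extra deliveries}).$$

**Phase 2 ($K$ donations): replace the errors by mean-zero errors.** Let $p_i=\pi_i-e_i/K$. This is a probability vector with $p_i=(1+O(1/\ln M))\pi_i$. Lemma 4, applied with $p$ in place of $\pi$, gives
$$\Pr[I,J\in S]=q(S)^2\le p(S)\quad\text{for every set }S\text{ of slots}.$$
By the fractional form of Hall's theorem, there is a randomized rule choosing one of $I,J$ whose output has law $p$. Use this rule throughout the phase, ignoring the values.

At the start of the phase, $r_i=Kp_i+v_i$. At its end, therefore, $\mathbb Er_i=v_i$. By (8), it is likely that $|r_i-v_i|=O(\ln^2M)$. In particular,
$$0<r_i<2v\quad\text{for every ordinary }i.\tag{11}$$

For each hub define
$$Z_h=r_h+\sum_{i\text{ ordinary}}P_{ih}r_i .$$
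Each donation changes $Z_h$ by at most its value. By (8) and (10), it is likely that at the end of this phase
$$Z_h=\sigma_h(K+K'/2)+O(\sqrt{K\ln M}).\tag{12}$$

**Phase 3 ($K$ donations): fill the ordinary slots.** Initially, the ordinary slots with positive residual are *open*. Treat each donation as follows.

1. If $I$ is open and $W<r_I$, deliver it to $I$.
2. If $I$ is open and $W\ge r_I$, deliver it to $I$ with probability $r_I/W$. Close $I$ whatever the outcome.
3. If it has not been delivered, deliver it to its label. If the label is $\bot$, make an extra delivery to the fallback slot.

*All ordinary slots close.* By (8), it is likely that the total value with $I=i$ in this phase is at least $K/(2\alpha M)-O(\ln^2M)>2v$. By (11), slot $i$ then closes.

*Closing errors cancel.* Suppose a slot with residual $r$ closes on a donation of value $W$. Its final residual is $r-W$ with probability $r/W$, and $r$ otherwise. This has mean zero and absolute value at most $W$, and it never changes again.

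Apply (8) to the variable that equals $P_{Ih}$ times this final residual in a closing step, and zero in other steps. On a likely event, once all ordinary slots are closed,
$$\sum_{i\text{ ordinary}}P_{ih}r_i=O(\sqrt{K\ln M}).\tag{13}$$

*The drift of $Z_h$ is constant.* Condition on the past, on $I=i$, on $W$, and on the coin in rule 2. The label still equals $h$ with probability $P_{ih}$. If rule 1 or 2 delivers the donation, $Z_h$ falls by $WP_{ih}$. Otherwise it falls by $W\mathbf 1[\text{label }h]$, which has the same conditional mean.

So, given the past, the expected decrease in every step is $\sum_iq_iP_{ih}=\sigma_h$. Each decrease lies in $[0,W]$. Combining (8), (12) and (13), at the end of this phase
$$r_h=\sigma_hK'/2+O(M^{1/2}\ln^2M).$$
Since $\sigma_hK'\ge M^{11/20}$, this gives
$$0<r_h<\tfrac34\sigma_hK'\quad\text{for every hub }h.\tag{14}$$

**Phase 4 ($K'$ donations): fill the hubs.** If the label is a hub $h$ with $r_h>0$, deliver to $h$. Otherwise make an extra delivery to $I$.

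By (8), it is likely that the value labelled $h$ in this phase is at least $\sigma_hK'-O(\sqrt{K'\ln M})>\frac34\sigma_hK'$. By (14), every hub then reaches its target, and overshoots it by at most one donation.

**Extra deliveries.** An extra delivery to slot $i$ requires either a Phase 3 driver labelled $\bot$ with fallback slot $i$, or a Phase 4 driver with $I=i$. These events are independent across drivers. By (9), their probabilities sum to
$$O(KM^{-1-1/40}+K'/M)\le M^{-1/50}.$$
The probability that at least $j$ of them occur is at most $M^{-j/50}$. So it is likely that slot $i$ receives fewer than $\lceil50(k+2)\rceil$ extra deliveries.

**Conclusion.** Since $K+K'\le M^2$, all values in Phases 3 and 4 are at most $w$, except with probability $M^{-k-1}$. On the intersection of our events, every final residual satisfies $|r_i|\le w$. Hence
$$|L_i(m)-\pi_iF|=O(w)\quad\text{for every slot }i,$$
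and so $\mathrm{Gap}(m)=O(wM)$.

The exponential moment of $W$ gives $w=O(\ln M)$, and $T(m)\ge m/2$ is likely. By (1), $\varepsilon(m)=O(wM/m)$. The total failure probability is $O(M^{-k-1})\le M^{-k}$. This proves Theorem 1 when $\mathcal D$ is known.

### 4.4 Unknown $\mathcal D$

Let $m\ge CM^6$. Serve the first $M^5$ donations by Greedy on the slots, and use them as a sample. Run the four phases on the remaining donations, with empirical frequencies in place of probabilities. Choose $H$ to minimize the empirical frequency of the event in Lemma 5, among sets of at most $g^2$ banks.

Greedy starts Phase 1 with fresh counters, but $T_1$, $e_i$ and $r_i$ include the sample. By Theorem 2(a), it is likely that this changes each $e_i$ by only $O(\ln M)$.

The algorithm estimates the probabilities of five kinds of event:
$$\{I=i\},\quad\{\text{label }h\},\quad\{I=i,\text{ label }h\},\quad\{\text{label }\bot\},\quad\{\text{label }\bot,\ i\in\{I,J\}\}.$$
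Over all choices of $H$ and of its discarded subset, there are $\exp(O(M^{1/5}\ln M))$ such events. By Hoeffding's inequality, it is likely that all estimates have error at most $M^{-2.3}$. In that case:

- We still have $\zeta=O(M^{-1/20})$ and $\sigma_h\ge M^{-1/4}/2$.
- Bound (9) holds up to a constant. It is trivial if $\mu_i\le M^{-2}$. Otherwise, $i$ can be preferred to $j$ only if $\mu_j\ge\mu_i/2$.
- Each $P_{ih}$ has error $O(M^{-1.3})$, so each reserve in (10) changes by $o(1)$.
- The estimate of $q$ is still $(\alpha',\beta')$-biased with respect to $p$, so the Phase 2 rule exists. Its true output law is within $O(M^{-1.3})$ of $p$ in $\ell_1$. This changes the expected loads by $o(1)$ in total.

All these changes are absorbed by the error terms in Section 4.3. This completes the proof of Theorem 1. ∎

## 5. Lower bounds

### Proof of Theorem 3(a)

Let $M_0=N/N_{\min}\ge2$. The smallest bank has $X_i\in M_0\mathbb Z$, and $T=m$. So $\mathrm{Gap}\ge\operatorname{dist}(m,M_0\mathbb Z)$.

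This distance is at least $M_0/4$ on each interval $[(j+\frac14)M_0,(j+\frac34)M_0]$ with $j$ an integer. Each such interval contains at least $\lfloor M_0/2\rfloor\ge M_0/4$ integers. Apply (1). ∎

### Proof of Theorem 3(b)

Order the shares as $\pi_1\le\dots\le\pi_n$. Let $j$ attain
$$\Lambda'=\max_i\frac{\ln(i/\delta)}{\pi_i}.$$
We have $\sum_ie^{-\pi_i\Lambda'}\ge je^{-\pi_j\Lambda'}=\delta$ and $\sum_ie^{-2\pi_i\Lambda'}\le\sum_i(\delta/i)^2\le\delta$. Hence $\Lambda'\le\Lambda(\delta)\le2\Lambda'$.

Put $t=\lceil\Lambda'/16\rceil$ and $g=\lfloor j^{1/3}\rfloor$. Then
$$\pi_jt\le\tfrac1{16}\ln(j/\delta)+1.\tag{15}$$
Call banks $1,\dots,g$ *remote*. Their total share $s$ satisfies $s\le g/n\le1/2$ and $s\le g\pi_j$. Therefore $s^2\le\pi_jj^{-1/3}$.

**The instance.** Use a tree with center $o$. For each remote bank $i$, attach a path $o,z_i,f_i$ with two unit edges. Put the bank at $f_i$ and its population at $z_i$. Attach every other bank to $o$ by an edge of small length $\xi>0$, with its population at the bank. Sample endpoints in proportion to population. The home bank of $z_i$ is $f_i$, so $q=\pi$.

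Suppose a driver has no endpoint at $z_i$, and at most one endpoint in $\{z_1,\dots,z_g\}$. Its detour factor through $f_i$ is then at least $\min\{(5+\xi)/(1+\xi),\,2/\xi\}$. For small $\xi$ this exceeds $\tau$, so $f_i$ is not admissible.

**An unreachable bank.** Consider donations $m+1,\dots,m+t$. Let $E$ be the event that none has both endpoints in $\{z_1,\dots,z_g\}$. In the rest of this proof, $c$ denotes an absolute constant. By (15),
$$\Pr[E]=(1-s^2)^t\ge e^{-2s^2t}\ge c\,\delta^{1/8}.$$

Given $E$, these donations are independent. Each has at most one remote endpoint, which is $z_i$ with probability
$$u_i=\frac{2\pi_i}{1+s}\le\min\{2\pi_j,\,2/3\}.$$
Let $Z$ count the points $z_i$ that never appear. Since $1-u\ge e^{-2u}$ on $[0,2/3]$, inequality (15) gives
$$\mathbb E[Z\mid E]\ge ge^{-4\pi_jt}\ge c\,\delta^{1/4}.$$
The indicators counted by $Z$ are pairwise negatively correlated, because $1-u_i-u_{i'}\le(1-u_i)(1-u_{i'})$. The second moment method gives
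$$\Pr[Z>0\mid E]\ge\frac{\mathbb E[Z\mid E]}{1+\mathbb E[Z\mid E]}\ge c\,\delta^{1/4}.$$

So with probability at least $c\delta^{3/8}$, some remote bank receives none of these $t$ donations. This probability exceeds $2\delta$ if $\delta_0$ is small.

For such a bank, $X_i-T$ falls by $t$. Since $|X_i-T|\le\mathrm{Gap}$ at all times,
$$\mathrm{Gap}(m)+\mathrm{Gap}(m+t)\ge t\ge\Lambda(\delta)/32.$$
Hence, at one of the two times, the gap is at least $\Lambda(\delta)/64$ with probability greater than $\delta$. Apply (1). ∎

### Proof of Theorem 3(c)

We realize Wieder's extremal distribution [W] on two points, each containing a bank. Take $\pi=(s_*,1-s_*)$ and $q=(\beta s_*,(1-s_*)/\alpha)$.

A driver with both endpoints at bank 1 has $\mathrm{OPT}=0$ and must be sent there. So $L_1(m)$ is at least the number of such drivers, which is binomial with parameters $m$ and $\beta^2s_*^2$.

The ratio
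$$\frac{X_1}{X_2}=\frac{1-s_*}{s_*}\cdot\frac{L_1/m}{1-L_1/m}$$
has positive derivative in $L_1/m$, and equals $a/b=R$ at $L_1/m=\beta^2s_*^2$. The two claims follow from the strong law of large numbers and the central limit theorem. ∎
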